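\documentclass[a4paper,12pt]{amsart}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\q}{\mathfrak{q}}
\newcommand{\g}{\mathtt{g}}
\newcommand{\ev}{{\overline{0}}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\FF}{\mathrm{F}}
\newcommand{\GG}{\mathrm{G}}
\newcommand{\Og}{\mathcal{O}^{\mathtt{g}}_{\hat{\chi}}}
\newcommand{\Oq}{\tilde{\mathcal{O}}^{\mathfrak{q}}_{\chi}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Regular strongly typical blocks via the centralizer]
{Regular strongly typical blocks of $\mathcal{O}^{\mathfrak{q}}$
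via the centralizer of $\mathfrak{gl}_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Frisk and Mazorchuk
which identifies a regular strongly typical block of the category
$\mathcal{O}$ for $\mathfrak{q}_n$ with a block of the category
$\mathcal{O}$ for $\mathfrak{gl}_n$. The equivalence is cut out of the
restriction functor by a single element of $U(\mathfrak{q}_n)$, whose
existence follows from Burnside's theorem.
\end{abstract}

\maketitle

\section{Introduction and the main result}\label{s1}

Let $\q=\q_n$ be the queer Lie superalgebra and $\g=\mathfrak{gl}_n$ its
even part. For basic classical Lie superalgebras, the work of Penkov,
Serganova and Gorelik (\cite{PS,Pe,Go}) reduces strongly typical
representations to representations of the even part. Frisk conjectured in
\cite{Fr} a similar reduction for the category $\mathcal{O}$ of $\q$, and
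Frisk and Mazorchuk proved it for regular blocks in \cite{FM}. We know of no
other proof of their theorem. The later equivalences of Brundan and Davidson
(\cite{BD}), which come from the uniqueness of tensor product
categorifications, concern nonintegral weights.

The difficulty is that induction and restriction between the two blocks
multiply lengths by $2^{\lfloor (n-1)/2\rfloor}$, so these functors have
to be split. In \cite{FM} this is done by writing induction as the tensor
product with a Harish-Chandra bimodule and decomposing the bimodule. That
argument needs thick Verma modules and supermodules, Soergel's description
of the annihilators and of the locally finite endomorphisms of thick Verma
modules, and Kostant's separation theorem.

The present proof needs none of these. An even element of $U(\q)$ which
commutes with $\g$ is an endomorphism of the restriction functor, and so
splits it by Fitting's lemma. The block contains a
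finite-dimensional simple supermodule, and Burnside's theorem, applied to
this supermodule, gives an element for which one summand has the correct
value on the dominant Verma supermodule. This one value is enough, because
every simple object of the block occurs in the dominant Verma supermodule.

Several ingredients are borrowed. The plan of splitting the two functors and
the computation of their effect on Verma (super)modules are from \cite{FM};
we prove again the part that we need. That a centralizer acts irreducibly on
multiplicity spaces is a classical principle, due to Harish-Chandra and to
Lepowsky and McCollum (\cite{LM}, see \cite{Jo} for the finite-dimensional
case). The final passage from simple objects to all objects is the usual one
for translation functors (\cite[7.8]{Hu}). What is new is the use of the
centralizer to split the functors, together with the reduction to one Verma
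supermodule.

Section~\ref{s2} contains the setup, the statement (Theorem~\ref{thmmain})
and the computation with Verma modules. The centralizer is studied in
Section~\ref{s3} and the theorem is proved in Section~\ref{s4}. The remarks
in Section~\ref{s5} are not needed for the proof.

\section{Notation, preliminaries and statement of the main result}\label{s2}

We work over an algebraically closed field $\Bbbk$ of characteristic zero and
mostly keep the notation of \cite{FM}. The superalgebra $\q$ is formed by
the matrices
\[
\mathtt{M}(A,B)=\begin{pmatrix}A&B\\B&A\end{pmatrix},\qquad
A,B\in\mathfrak{gl}_n,
\]
where $A$ gives the even and $B$ the odd component. Let
$\q=\mathfrak{n}_-\oplus\mathfrak{h}\oplus\mathfrak{n}_+$ be the standard
triangular decomposition, with even part
$\g=\mathtt{n}_-\oplus\mathtt{h}\oplus\mathtt{n}_+$. All root spaces of $\q$
have dimension $(1|1)$. We write $\Phi^+$ for the set of positive roots,
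$\rho$ for their half-sum, $W$ for the Weyl group, $e$ for its identity, and
$w\cdot\mu=w(\mu+\rho)-\rho$. Morphisms of supermodules are even, $\Pi$ is
the parity change, and $mX$ is the direct sum of $m$ copies of $X$.

The categories $\mathcal{O}^{\g}$ and $\mathcal{O}^{\q}$ consist of the
finitely generated $\mathtt{h}$-diagonalizable (super)modules on which
$\mathtt{n}_+$, respectively $\mathfrak{n}_+$, acts locally finitely. Their
objects have finite length. The functor $\Ind X=U(\q)\otimes_{U(\g)}X$ is left
adjoint to $\Res Y=Y_{\ev}$. Both are exact, the former by the PBW theorem.
Let $M(\mu)$ be the Verma module over $\g$ with highest weight $\mu$ and
$L(\mu)$ its simple top. For a finite-dimensional $\mathfrak{h}$-supermodule
$V$ of weight $\mu$, put
$\Delta(V)=U(\q)\otimes_{U(\mathfrak{h}\oplus\mathfrak{n}_+)}V$, where
$\mathfrak{n}_+V=0$. If $V$ is simple, then $\Delta(V)$ has a simple top, and
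this parametrizes the simple objects of $\mathcal{O}^{\q}$.

Fix a regular dominant strongly typical weight, that is,
$\lambda\in\mathbb{Z}^n$ with
\[
\lambda_1>\lambda_2>\dots>\lambda_n
\qquad\text{and}\qquad
\lambda_i+\lambda_j\neq 0\ \text{ for all }i,j,
\]
and put $\kk=2^{\lfloor(n-1)/2\rfloor}$. We use the following standard facts.
\begin{enumerate}[(a)]
\item\label{fa} (\cite[Chapter~1 and 4.3]{Hu}) Let $\hat\chi$ be the central
character of $M(\lambda)$. Then $M(\mu)$ has central character $\hat\chi$ if
and only if $\mu\in W\cdot\lambda$, and in this case $M(\mu)$ embeds into
$M(\lambda)$. The module $L(\lambda)$ is finite-dimensional. The character
$\ch X$ of $X\in\mathcal{O}^{\g}$ determines its class $[X]$ in the
Grothendieck group.
\item\label{fb} (\cite{Se}, \cite[Section~2.3]{CW}) The center of $U(\q)$
acts on $\Delta(V)$ by a character $\chi_\mu$ which depends only on the
weight $\mu$ of $V$. It equals $\chi:=\chi_\lambda$ if and only if
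$\mu\in W\lambda$.
\item\label{fc} Put $C(\mu)=U(\mathfrak{h})\otimes_{U(\mathtt{h})}\Bbbk_\mu$.
For $\mu\in W\lambda$ this is the regular supermodule of a nondegenerate
Clifford superalgebra on $n$ generators. Hence a simple
$\mathfrak{h}$-supermodule $V$ of weight $\mu$ has dimension $(\kk|\kk)$ and
is unique up to $\Pi$. For odd $n$ we have $V\cong\Pi V$ and
$C(\mu)\cong\kk V$. For even $n$ we have $V\not\cong\Pi V$ and
$C(\mu)\cong\kk V\oplus\kk\,\Pi V$.
\end{enumerate}

Let $\Og$ and $\mathcal{O}^{\q}_{\chi}$ be the summands of the two categories
$\mathcal{O}$ given by $\hat\chi$ and $\chi$. The block $\Oq$ is defined as
in \cite[Section~2]{FM} (see also \cite{Fr}). It is all of
$\mathcal{O}^{\q}_{\chi}$ for odd $n$, while
$\mathcal{O}^{\q}_{\chi}=\Oq\oplus\Pi\Oq$ for even $n$. Composing $\Ind$ and
$\Res$ with the projections onto the blocks gives exact functors
\[
\FF:\Og\to\Oq,\qquad \GG:\Oq\to\Og,
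\]
with $\FF$ left adjoint to $\GG$. We prove the following statement, which is
\cite[Theorem~1]{FM}.

\begin{theorem}\label{thmmain}
The functors $\FF$ and $\GG$ have direct summands $\FF_1$ and $\GG_1$,
respectively, which are mutually inverse equivalences between $\Og$
and $\Oq$.
\end{theorem}

For $w\in W$ let $V(w\lambda)$ be the simple $\mathfrak{h}$-supermodule of
weight $w\lambda$ for which $\Delta(V(w\lambda))$ lies in $\Oq$. We abbreviate
\[
M_w=M(w\cdot\lambda),\qquad \Delta_w=\Delta(V(w\lambda)),\qquad
E=V(\lambda)_{\ev}.
\]
Thus $E$ is the even part of the highest weight space of $\Delta_e$, and
$\dim E=\kk$. By unitriangularity, the classes $[M_w]$ and $[\Delta_w]$ form
bases of the Grothendieck groups of $\Og$ and $\Oq$. The next proposition
and the lemma in its proof are versions of
\cite[Proposition~2 and Lemma~3]{FM}.

\begin{proposition}\label{prop2}
For all $w\in W$ we have $\FF M_w\cong\kk\Delta_w$ and
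$[\GG\Delta_w]=\kk[M_w]$. Moreover, $\GG\Delta_e=U(\g)E\cong M_e\otimes E$.
\end{proposition}

\begin{proof}
For $I\subset\Phi^+$ put $\sigma_I=\sum_{\alpha\in I}\alpha$.

\begin{lemma}\label{lem3}
For $v,w\in W$, the equality $v\cdot\lambda+\sigma_I=w\lambda$ holds if and
only if $v=w$ and $I=\Phi^+\setminus w\Phi^+$.
\end{lemma}

\begin{proof}
The weight $\rho-\sigma_I$ is the half-sum of the set
$\Psi_I=(\Phi^+\setminus I)\cup(-I)$. The sets $\Psi_I$ are exactly those
which contain one root from each pair $\pm\alpha$, so $v^{-1}\Psi_I=\Psi_J$
for some $J$. Our equality reads
$v(\lambda+\rho)=w\lambda+(\rho-\sigma_I)$. After applying $v^{-1}$ it becomes
\[
(\lambda-v^{-1}w\lambda)+\sigma_J=0.
\]
As $\lambda$ is dominant, both terms are sums of positive roots, so the
equality holds exactly when both vanish. As $\lambda$ is regular, this means
that $v=w$ and $J=\varnothing$. The latter says that $\Psi_I=w\Phi^+$.
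\end{proof}

Put $\mathfrak{p}=\mathtt{h}\oplus\mathfrak{n}_+$. Then $\Ind M_w$ is induced
from the $\mathfrak{p}$-supermodule
$U(\mathfrak{p})\otimes_{U(\mathtt{h}\oplus\mathtt{n}_+)}
\Bbbk_{w\cdot\lambda}$. By the PBW theorem, the latter has a filtration with
one-dimensional subquotients of weights $w\cdot\lambda+\sigma_I$, one for
each $I\subset\Phi^+$. Hence $\Ind M_w$ has a filtration whose subquotients
are, up to parity, the $\Delta(C(w\cdot\lambda+\sigma_I))$. By \eqref{fb} and
Lemma~\ref{lem3}, exactly one of them lies in $\mathcal{O}^{\q}_{\chi}$,
namely $\Delta(C(w\lambda))$. By \eqref{fc}, its component in $\Oq$ is
$\kk\Delta_w$.

Next, $\Delta_w\cong U(\mathfrak{n}_-)\otimes V(w\lambda)$ and
$\dim V(w\lambda)=(\kk|\kk)$ give
\[
\ch\Res\Delta_w=\kk\sum_{I\subset\Phi^+}\ch M(w\lambda-\sigma_I).
\]
So $[\GG\Delta_w]=\kk[M_w]$ by \eqref{fa} and Lemma~\ref{lem3}. Finally,
$U(\g)E\cong M_e\otimes E$ by the PBW theorem. This submodule of
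$\GG\Delta_e$ has class $\kk[M_e]$, so it is all of $\GG\Delta_e$.
\end{proof}

\begin{corollary}\label{cor4}
There is a bijection $L\mapsto L'$ between the isomorphism classes of simple
objects of $\Og$ and of $\Oq$ such that
\[
[\FF L]=\kk[L'],\qquad [\GG L']=\kk[L],\qquad [\Delta_e:L']=[M_e:L]>0.
\]
\end{corollary}

\begin{proof}
Let $\varphi$ be the isomorphism of Grothendieck groups with
$\varphi[M_w]=[\Delta_w]$. By Proposition~\ref{prop2}, the exact functors
$\FF$ and $\GG$ induce $\kk\varphi$ and $\kk\varphi^{-1}$. Hence, in the bases
of simple objects, both $\varphi$ and $\varphi^{-1}$ have nonnegative integer
matrices. Such matrices are permutation matrices, and we define $L'$ by
$[L']=\varphi[L]$. The three equalities follow, and $[M_e:L]>0$
by \eqref{fa}.
\end{proof}

\section{The centralizer of $\g$ in $U(\q)$}\label{s3}

Let $U(\q)_{\ev}$ be the even part of the superalgebra $U(\q)$, and let
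$\mathcal{A}$ be the centralizer of $\g$ in $U(\q)_{\ev}$. Elements of
$\mathcal{A}$ preserve weights and parity, so they act on $E\subset\Delta_e$.

\begin{proposition}\label{prop5}
The homomorphism $\mathcal{A}\to\End_{\Bbbk}(E)$ is surjective.
\end{proposition}

\begin{proof}
The supermodule $\FF L(\lambda)$ is finite-dimensional by the PBW theorem,
nonzero by Corollary~\ref{cor4}, and a quotient of
$\FF M_e\cong\kk\Delta_e$. Hence the simple top $S$ of $\Delta_e$ is
finite-dimensional. As $V(\lambda)$ is simple, the projection $\Delta_e\to S$
identifies the $\mathcal{A}$-module $E$ with the $\lambda$-weight space
of $S_{\ev}$.

For nonzero $x\in S_{\ev}$ we have $U(\q)x=S$ and therefore
$U(\q)_{\ev}\,x=S_{\ev}$. By Burnside's theorem, the map
\[
U(\q)_{\ev}\longrightarrow\End_{\Bbbk}(S_{\ev})
\]
is onto. It commutes with the adjoint action of $\g$. Under this action
$U(\q)_{\ev}$ is a sum of finite-dimensional weight modules, so it is
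semisimple by Weyl's theorem. Thus the map remains onto after taking
$\g$-invariants, that is, $\mathcal{A}$ maps onto $\End_{\g}(S_{\ev})$.

The $\g$-module $S_{\ev}$ is semisimple too, and $\lambda$ is its highest
weight. So $E$ is the multiplicity space of $L(\lambda)$ in $S_{\ev}$, and
$\End_{\g}(S_{\ev})$ maps onto $\End_{\Bbbk}(E)$.
\end{proof}

\section{Proof of the main result}\label{s4}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
By Proposition~\ref{prop5}, some $a\in\mathcal{A}$ acts on $E$ as an
idempotent of rank one. Since $a$ is even and commutes with $\g$,
multiplication by $a$ is an endomorphism of the functor $\GG$. Each $\GG Y$
has finite length, so Fitting's lemma gives
\[
\GG Y=\GG_1Y\oplus\GG_2Y,
\]
where $\GG_1Y$ is the image and $\GG_2Y$ the kernel of $a^r$ on $\GG Y$ for
$r\gg0$. Morphisms of supermodules commute with $a$, hence
$\GG=\GG_1\oplus\GG_2$ as functors. The projection of
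$\Hom(\FF X,Y)\cong\Hom(X,\GG Y)$ onto $\Hom(X,\GG_1Y)$ is natural in $X$ and
$Y$. By the Yoneda lemma it comes from an idempotent endomorphism of $\FF$.
The image $\FF_1$ of this idempotent is a direct summand of $\FF$ and is left
adjoint to $\GG_1$. Being summands of exact functors, $\FF_1$ and $\GG_1$
are exact.

We first evaluate them on the dominant Verma (super)modules. On
$\GG\Delta_e\cong M_e\otimes E$ the element $a$ acts through the second
factor, so
\begin{equation}\label{eq1}
\GG_1\Delta_e\cong M_e.
\end{equation}
The supermodule $\FF_1M_e$ is a summand of $\kk\Delta_e$, and
$\End(\Delta_e)=\End_{\mathfrak{h}}(V(\lambda))=\Bbbk$. Thus
$\FF_1M_e\cong m\Delta_e$, where
$m=\dim\Hom(\FF_1M_e,\Delta_e)=\dim\Hom(M_e,\GG_1\Delta_e)=1$. That is,
\begin{equation}\label{eq2}
\FF_1M_e\cong\Delta_e.
\end{equation}

Now we pass to simple objects. By Corollary~\ref{cor4}, for every simple
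$L\in\Og$ there are integers $c_L$ and $d_L$ with $[\FF_1L]=c_L[L']$ and
$[\GG_1L']=d_L[L]$. Counting the composition factors $L$ in \eqref{eq1} and
$L'$ in \eqref{eq2}, we get
\[
d_L[\Delta_e:L']=[M_e:L],\qquad c_L[M_e:L]=[\Delta_e:L'].
\]
As $[\Delta_e:L']=[M_e:L]>0$, this forces $c_L=d_L=1$. So $\FF_1L\cong L'$
and $\GG_1L'\cong L$.

The adjunction morphisms $L\to\GG_1\FF_1L$ and $\FF_1\GG_1L'\to L'$ correspond
to the identities of the nonzero objects $\FF_1L$ and $\GG_1L'$. They are
therefore nonzero maps between simple objects, hence isomorphisms. By
exactness, the five lemma and induction on the length, both adjunction
morphisms are isomorphisms on all objects.
\end{proof}

\section{Concluding remarks}\label{s5}

\begin{remark}\label{rem6}
The proof in \cite{FM} also gives $\GG\cong\kk\GG_1$ and $\FF\cong\kk\FF_1$,
and so does ours. Let $x$ span $aE$. By Proposition~\ref{prop5} there are
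$a_1,\dots,a_{\kk}\in\mathcal{A}$ such that the $a_jx$ form a basis of $E$.
The morphism $\theta:\kk\GG_1\to\GG$, $(y_j)\mapsto\sum_j a_jy_j$, is
bijective on $\Delta_e$. On a subobject of $\Delta_e$ it is then injective,
and hence bijective, as its source and target have the same length. By
exactness, $\theta$ is bijective on all subquotients of $\Delta_e$. These
include all simple objects, so $\theta$ is an isomorphism. Taking left
adjoints gives $\FF\cong\kk\FF_1$.
\end{remark}

\begin{remark}\label{rem7}
It is remarked in \cite{FM}, without details, that the theorem extends to
nonintegral weights and to the other superalgebras of type $Q$. These
extensions are not part of Theorem~\ref{thmmain} and we do not treat them.
In particular, our proof of Proposition~\ref{prop5} uses that $L(\lambda)$ is
finite-dimensional.
\end{remark}

\begin{remark}\label{rem8}
Regularity of $\lambda$ is needed already in Section~\ref{s2}. For singular
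dominant $\lambda$ the orbit $W\lambda$ is smaller than $W\cdot\lambda$, so
the two blocks considered here have different numbers of simple objects.
Like \cite{FM}, we leave aside the conjectures of \cite{Fr} on singular
blocks and on typical blocks which are not strongly typical.
\end{remark}

\end{document}
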